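# Lifetime and core size of a long-lived ultracold molecular plasma in a weak DC field

Claude

*Autonomous unpublished manuscript*

The decay of the core that an ultracold plasma retains in a DC field $F$ is derived for cold electrons and mobile ions. A cloud of radius $R$ with $N$ ions of mass $M$, placed within a few radii of the anode, has a half-life of order $N(eM)^{1/2}/[\varepsilon_0(FR)^{3/2}]$. Upper and lower bounds of this order are proved in three dimensions, without assuming symmetry or steady flow, and with constants independent of the electrode gap. The radius of a shrinking core is bounded by a multiple of $F^{-3/4}t^{-1/2}$.

---

Guo, Varnasseri, Riese and Müller-Dethlefs [1] produced a nitric oxide plasma in a supersonic jet that lived for more than 0.3 ms. Fields of only 0.2 to 1 V/cm reduced this 3 cm cloud to a core as small as 0.6 cm. They suggested that the field peels the plasma, removing first the outer electrons and then the exposed ions. They also expected the duration of the field to matter more than its strength. No relation between lifetime, core size, field and ion number was obtained.

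Grant and co-workers have since studied long-lived NO plasmas in detail [2], and have modelled the response to a field pulse by a conducting sphere [3]. The closest theory of the core is that of Twedt and Rolston [4]. Following Breizman and Arefiev [5], they computed numerically the region filled by zero-temperature electrons in a *prescribed* ion cloud. Their data depart from this theory above 0.2 V/cm, which they attribute to the acceleration of the exposed ions.

Ion motion has been included in one-dimensional sheath models based on the Child–Langmuir law [6,7]. For a small photocathode, Filippetto *et al.* [8] estimated a limiting current proportional to $(FR)^{3/2}$. This estimate has been confirmed experimentally, but its derivation is heuristic: it prescribes the density profile and neglects transverse motion [9]. We know of no proof of such a law for a time-dependent three-dimensional flow.

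Here we let the ions move in the cold-electron model and bound the lifetime from both sides. The work is theoretical, and the set-up is as follows. An anode at $z=-L$ and a cathode at $z=d-L$ are infinite absorbing plates with voltage $V=Fd$ between them. The potential is $\phi=-Fz+U$, where the space-charge potential $U$ vanishes on both plates.

At $t=0$ a neutral cloud of $N$ ions, with any density profile, lies in the ball $B$ of radius $R$ about the origin. Both plates are at least $2R$ from the origin. The ion distribution $f(t,\mathbf x,\mathbf v)$, with density $n$ and flux $\mathbf j$, obeys the Vlasov equation. Any local collision term that conserves number, momentum and energy may be added. We consider finite-energy solutions for which these balances hold, and make three assumptions about the electrons.

i) As in [4], they occupy a core $K(t)$ in which they neutralize the ions and the field vanishes. Outside $K$ the ions are bare.

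ii) They move only towards higher potential, within the cloud or to the anode. The potential nowhere exceeds that of the anode.

iii) The core stays in $B$ during the time considered. This separates erosion by the field from free expansion.

The core may deform or break up, and bare ions may re-enter it.

Let $h$ be any length with $2R\le h\le L$ such that $\phi\le Fh$ in $B$ throughout. By ii), **the choice $h=L$ is always allowed**. The first part of ii) is used in the form

$$\int_0^T\!dt\int (Fh-\phi)\,\partial_t n_e\,d^3x\le 0, \tag{1}$$

which includes the prompt rearrangement at $t=0$. Removing an electron where $\phi\le Fh$ and moving one to higher potential both give non-positive contributions. The initial rms ion speed $v_0$ is taken to satisfy $Mv_0^2/2\le eFh$.

Let $Q(T)$ be the number of electrons extracted by time $T$, which equals the number of ions that are bare or absorbed. Define the core radius $r(t)$ by $|K|=4\pi r^3/3$, and put

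$$J=\frac{\varepsilon_0(Fh)^{3/2}}{(eM)^{1/2}},\qquad Q_0=\frac{16\pi\varepsilon_0FhR}{e}. \tag{2}$$

**Our main result is that, for every gap $d$ and every $T$ up to which i)–iii) hold,**

$$J\int_0^T (r/h)^2\,dt\le C_1N, \tag{3}$$

$$Q(T)\le Q_0+(C_2NJT)^{1/2}, \tag{4}$$

**with $C_1=5\times10^3$ and $C_2=1.5\times10^6$.**

For a shrinking core, Eq. (3) gives $r(T)\le h(C_1N/JT)^{1/2}$, which varies as $F^{-3/4}T^{-1/2}$.

Next let $\tau$ be the time at which $Q$ reaches $N/2$. If the core density never exceeds $\bar n$, then $r\ge r_0=(3N/8\pi\bar n)^{1/3}$ until that time. In a weak field, meaning $N\ge4Q_0$, Eqs. (3) and (4) give

$$\frac{1}{16C_2}\,\frac NJ\;\le\;\tau\;\le\;C_1\Big(\frac h{r_0}\Big)^2\frac NJ. \tag{5}$$

When $L/R$ and $R/r_0$ are bounded, both sides have the order stated in the abstract. In terms of the ion plasma frequency $\omega_i$ and a field parameter $\alpha=\varepsilon_0FR^2/eN$ like that of [4], the law reads $\omega_i\tau\asymp\alpha^{-3/2}$.

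In pure peeling, the ions start at rest and those still in the core remain at rest. Then $N$ can be replaced by $Q(T)$ in Eqs. (3) and (4), so that

$$\frac J{C_1}\int_0^T(r/h)^2dt\;\le\; Q(T)\;\le\;2Q_0+C_2JT. \tag{6}$$

For moderate gaps we also obtain bounds with much smaller constants. With $w=v_0+(v_0^2+2eV/M)^{1/2}$,

$$3\varepsilon_0F^2\int_0^Tr^2dt\le NMw,\qquad Q(T)\le Q_0+\Big(\frac{555\,\varepsilon_0Fh\,wNT}{e}\Big)^{1/2}. \tag{7}$$

The first of these does not require iii).

To derive these results we choose units with $e=M=\varepsilon_0=F=1$ and take $10^5h$ as the unit of length. Thus $h=10^{-5}$ and $J=h^{3/2}$. Let $\rho=n-n_e\ge0$ be the density of bare ions. By i), $n\mathbf E=\rho\mathbf E$.

We write $\langle g\rangle$ for the sum of $g$ over all $N$ ions, where an absorbed ion keeps the value it had on absorption. If $g$ is a function of position, or $\mathbf v\cdot\mathbf X(\mathbf x)$, or $v^2$, collisions drop out and

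$$\frac{d}{dt}\langle g\rangle=\int f\,(\mathbf v\cdot\nabla_x g+\mathbf E\cdot\nabla_v g). \tag{8}$$

The *energy* available to the ions is considered first. Put $u=h-\phi=z+h-U$, so that $\mathbf E=\nabla u$. The continuity equation gives

$$\int\mathbf j\cdot\mathbf E=\oint(z+h)\,\mathbf j\cdot d\mathbf A+\frac d{dt}\int\rho\,\big(z+h-\tfrac12U\big)+\int u\,\partial_tn_e .$$

Integrating in time, with Eq. (1), $U\ge0$ and initial neutrality, we find

$$\langle v^2/2\rangle\le Nv_0^2/2+\sum_{\text{bare or absorbed}}(z+h). \tag{9}$$

The *force* on the ions is considered next. The bare ions induce surface charges $-\sigma_a\le0$ on the anode and $-\sigma_c\le0$ on the cathode. The latter pulls ions forward. Hence

$$E_z\ge1+E_z^0-A, \tag{10}$$

where $\mathbf E^0$ is the free-space Coulomb field of $\rho$ and $A\ge0$ is the backward pull of $-\sigma_a$.

Since $\phi$ is largest on the anode, $\sigma_a=\partial_zU\le1$ there. Also, the Green function $G$ of the gap is at most that of the half-space. Therefore $\sigma_a$ is at most the charge that would be induced without the cathode, whose field is that of the mirror images. These two facts give

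$$A\le\frac12,\qquad A(\mathbf x)\le\int\frac{\rho(\mathbf x')\,d^3x'}{4\pi(z+z'+2L)^2}. \tag{11}$$

Now take $\mathbf X=(\chi(x_1),\chi(x_2),b(z))$, with $\chi$ and $b$ non-decreasing and $b\ge0$. The function $G$ decreases with lateral distance, because it is the time integral of a lateral Gaussian times the positive heat kernel of an interval. Thus $-\partial_{x_1}G=(x_1-x_1')\gamma$, with $\gamma\ge0$ symmetric in the two points. Symmetrizing gives

$$\int\rho\,\chi(x_1)E_1=\tfrac12\iint\rho\rho'\,[\chi(x_1)-\chi(x_1')]\,(x_1-x_1')\,\gamma\ge0 .$$

The same argument applies to $x_2$ and to $\int\rho\,bE_z^0$. Consequently

$$\int\rho\,\mathbf E\cdot\mathbf X\ge\int\rho\,b\,(1-A). \tag{12}$$

A *minimum bare charge* is needed to screen the core. In $K$ we have $E_z=0$, so Eqs. (10) and (11) give $-E_z^0\ge1/2$. Integration over $K$ yields

$$\frac{2\pi}3r^3\le\int\rho\,\kappa,\qquad \kappa(\mathbf x')=\int_K\frac{z'-z}{4\pi|\mathbf x-\mathbf x'|^3}\,d^3x .$$

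At fixed volume, $\kappa$ is largest when $K$ is a superlevel set of the integrand. This is the classical body of greatest attraction, $s\le s_0\sqrt{\cos\theta}$ in polar coordinates about $\mathbf x'$. It has volume $4\pi s_0^3/15$ and gives $\kappa=s_0/5$. Hence $\kappa\le5^{-2/3}r$.

If $K\subset B$ and $z'\ge1$, then $|\mathbf x-\mathbf x'|\ge z'/2$, so also $\kappa\le4r^3/(3z'^2)\le5^{-2/3}r/z'^2$. Define $\eta_0(z)=1$ for $z\le1$ and $\eta_0=z^{-2}$ for $z>1$. Since $(2\pi/3)5^{2/3}>6$,

$$\int\rho\ge6r^2,\qquad\text{and under iii)}\qquad\int\rho\,\eta_0\ge6r^2. \tag{13}$$

The *outflow* from the cloud is limited by space charge. Let $g=1/|\mathbf x|-1/(2R)$ for $|\mathbf x|<2R$. The Green function of the gap exceeds that of this ball, so

$$\int_{|\mathbf x|<2R}\rho\,g\le4\pi U(0)\le4\pi h .$$

Let $S=0$ in $B$, $S=1-(2-|\mathbf x|/R)^{3/2}$ for $R\le|\mathbf x|\le2R$, and $S=1$ beyond. Because $2-|\mathbf x|/R\le4Rg$, we have $1-S\le4Rg$ and $|\nabla S|^2\le9g/R$ for $|\mathbf x|<2R$. Define

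$$I=\int|\mathbf j\cdot\nabla S|,\qquad P=\frac1{2R}\int_{|\mathbf x|<2R}f\,v^2 .$$

Outside $B$ we have $n=\rho$. The bounds on $S$ and the Cauchy–Schwarz inequality then give

$$\int(1-S)\rho\le Q_0,\qquad I^2\le 2RP\int\rho\,|\nabla S|^2\le72\pi hP. \tag{14}$$

Now $Q=\int(1-S)\rho+\langle S\rangle$, where $\langle S\rangle$ starts at zero and grows no faster than $I$. Therefore

$$Q(T)\le Q_0+\Big(72\pi hT\int_0^TP\,dt\Big)^{1/2}. \tag{15}$$

Equation (7) follows at once. By Eq. (9) and $z+h\le d$, the change in $\langle\mathbf v\cdot\mathbf X\rangle$ is at most $Nw\max|\mathbf X|$. For $\mathbf X=(0,0,1)$, Eqs. (8) and (11)–(13) give $Nw\ge3\int r^2dt$.

From now on let $\chi(s)=s/(2R)$ for $|s|\le2R$, and $\chi=\pm1$ beyond. The choice $b=1+\chi$ gives $\int P\,dt\le\sqrt6\,Nw$. We insert this in Eq. (15) and note that $72\pi\sqrt6<555$.

The *dependence on the gap* arises because ions keep accelerating long after they have left the cloud. We remove it by comparing their velocity with that of free fall. This combines the multiplier method of kinetic theory [10] with the idea of a modulated energy [11]. Put $\zeta=\max(z-2R,0)$ and choose

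$$b=2+\chi(z)\quad(z\le2R),\qquad b=(9+2\zeta)^{1/2}\quad(z>2R).$$

For $z>2R$ all ions are bare and $b'=1/b$. Equations (8) and (12) therefore give

$$\frac d{dt}\langle\mathbf v\cdot\mathbf X-2\zeta\rangle\ge P+D-\int\rho\,bA,$$

$$D=\int_{z>2R}f\,\frac{(v_z-b)^2}{b}+\int_{z\le2R}\rho\,b .$$

We have $\mathbf v\cdot\mathbf X\le v^2/2+|\mathbf X|^2/2\le v^2/2+11/2+\zeta$. Equation (9) gives $\langle v^2/2\rangle\le\langle\zeta\rangle+3hN$. Initially $\zeta=0$ and $|\langle\mathbf v\cdot\mathbf X\rangle|\le(22h)^{1/2}N$. The terms in $\zeta$ cancel, which leaves

$$\int_0^T(P+D)\,dt\le6N+\int_0^T\!dt\int\rho\,bA. \tag{16}$$

It remains to control the *pull of the anode*, the last term. Define

$$k(z,t)=\int_{z'<z}Sn\,d^3x',\qquad 
\eta=\begin{cases}1,&z\le1,\\ \min\{1,\,(k+\pi)/(\pi z^2)\},&z>1,\end{cases}\qquad Z=\int\rho\,b\,\eta .$$

By Eq. (14) and $Q_0<\pi$, the bare charge below height $z$ is at most $k+\pi$. Call a height *dilute* if $\eta<1$ there. At all other heights, $A\le1/2=\eta/2$.

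At a dilute height we use the second bound in Eq. (11), together with $z+z'+2L\ge\max(z,z')$. The charges below $z$ contribute at most $\eta/4$ to $A$.

For the charges above $z$ we exchange the order of integration and use $b(z)\le b(z')$. Their total contribution to $\int\rho\,bA$ is at most

$$\int_{z'>1}\rho(\mathbf x')\,b(z')\,\frac{\mu(z')}{4\pi z'^2}\,d^3x',$$

where $\mu(z')$ is the bare charge at dilute heights below $z'$. Clearly $\mu\le k(z')+\pi$. Also $\mu\le\pi z'^2$, since every dilute height $z$ has less than $\pi z^2$ below it. This contribution is therefore at most $Z/4$. Altogether,

$$\int\rho\,bA\le\tfrac34Z. \tag{17}$$

To bound $Z$ we use $b\le2v_z+(v_z-b)^2/b$, which is equivalent to $v_z^2\ge0$. Since $0\le\eta\le1$,

$$Z\le D+2\int_{z>2R}\eta\,j_z. \tag{18}$$

Write $\eta=\eta_0(z)+\eta_1(z,k)$. Here $\eta_1=0$ for $z\le1$, and $0\le\eta_1\le\min\{1,k/(\pi z^2)\}$ for $z>1$. The part with $\eta_0$ is the work done by a static force of total potential drop $\int_{2R}^\infty\eta_0\,dz\le2$. Its time integral $\int dt\int_{z>2R}\eta_0j_z$ is thus at most $2N$.

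For the other part we use a functional in the spirit of Glimm's interaction potential [12],

$$W(t)=\int dz\int_0^{k(z,t)}\eta_1(z,k')\,dk'\ge0,\qquad W(0)=0 .$$

We have $\partial_t(Sn)+\nabla\cdot(S\mathbf j)=\mathbf j\cdot\nabla S$, and the anode emits no ions. For $z>1$ it follows that $\partial_tk\le I-\int j_z\,dx_1dx_2$. Hence $dW/dt\le IY-\int\eta_1j_z$, where $Y=\int\eta_1\,dz$. Equation (18) becomes

$$\int_0^TZ\,dt\le\int_0^TD\,dt+4N+2\int_0^TIY\,dt. \tag{19}$$

Finally $Y$ is controlled by $Z$. Fix $z>1$. We have $b\ge1$ everywhere and $b(z')\ge\sqrt{z'}$ for $z'>1$. Thus $b\eta\ge\min\{1,k(z')/(\pi z^{3/2})\}$ at every height $z'\le z$. Since $\rho\ge Sn$,

$$Z\ge\int_0^{k(z)}\min\Big\{1,\frac{k'}{\pi z^{3/2}}\Big\}dk'\ge\frac{k(z)}2\min\Big\{1,\frac{k(z)}{\pi z^{3/2}}\Big\}.$$

It follows that $k(z)\le\max\{2Z,(2\pi Z)^{1/2}z^{3/4}\}$, and so

$$Y\le\int_0^\infty\min\Big\{1,\frac{2Z}{\pi z^2}\Big\}dz+\Big(\frac{2Z}\pi\Big)^{1/2}\int_1^\infty z^{-5/4}dz=6\Big(\frac{2Z}{\pi}\Big)^{1/2}\le5\sqrt Z .$$

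With Eq. (14) and $h=10^{-5}$, this gives

$$2IY\le Z/8+200I^2\le Z/8+P/2 .$$

We now add Eqs. (16) and (19) and use Eq. (17). The integrals of $D$ cancel, leaving

$$\frac12\int_0^TP\,dt+\frac18\int_0^TZ\,dt\le10N. \tag{20}$$

By Eq. (13), $Z\ge6r^2$. This proves Eq. (3), because $(80/6)h^{-1/2}<C_1$. Inserting $\int P\,dt\le20N$ in Eq. (15) proves Eq. (4), because $1440\pi h^{-1/2}<C_2$.

In pure peeling, the ions at rest in $B$ contribute nothing to the terms $6N$ and $4N$, which become $6Q$ and $4Q$. Equation (6) then follows from $(C_2QJT)^{1/2}\le(Q+C_2JT)/2$. This completes the derivation.

We can now return to the question of duration versus strength raised in [1]. Consider exposures long compared with $(Mh/eF)^{1/2}$, with the core radius still comparable to $h$. By Eq. (6) the loss is then of order $JT\propto F^{3/2}h^{3/2}T$. Any field eventually erodes the core, as Guo *et al.* anticipated. However, the field enters with a *higher* power than the time.

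They contrasted their DC field with a 1 µs pulse of 150 V/cm, which hardly affected the plasma of Grant and co-workers. That pulse has about six times the value of $F^{3/2}T$ of 1 V/cm applied for the whole 310 µs flight. The cloud sizes, 3 cm and 0.8 mm, give a factor of over 200 in $R^{3/2}$ in the opposite direction. The scaling thus favours the other explanation mentioned in [1], the much greater expansion of their cloud.

The reported signal lasts about 80, 40 and 20 µs at 1, 2 and 5 V. A size proportional to $F^{-3/4}$, normalized at 5 V, would give 67, 40 and 20 µs. This agreement is only suggestive, because Eq. (3) is an upper bound.

Equation (7) also gives a rough estimate of the ion number, which was not measured. It is only an estimate, since the real cloud drifts between electrodes that are not ideal plates. Take $d=5$ cm, $V=5$ V and a transit time of 60 µs. Survival of a core with $r=0.3$ cm then requires $N\gtrsim4\times10^5$. For a cloud at rest at mid-gap with $R=1.25$ cm, the loss of half the ions requires $N\lesssim10^{11}$.

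The upper value is about 1% of the number implied by the initial density estimated in [1], $2\times10^{15}$ cm$^{-3}$ over a diameter of 2 mm. At the ion temperature of 0.15 K assumed there, it corresponds to a Coulomb coupling parameter of at most about 40 at the mean density of the detected cloud.

Three limitations remain. First, the model omits electron pressure, ion correlation energy and recombination, and conditions i)–iii) are assumed rather than derived from electron kinetics. Second, $C_1$ and $C_2$ have not been optimized, so Eq. (5) fixes the exponents but not the prefactor. Third, for a cloud far from the anode the bounds match only if its floating potential $Fh$ is of order $FR$. The conducting-sphere picture [3] suggests that this holds at any distance, but we have established it only for bounded $L/R$.

[1] J. Guo, M. Varnasseri, M. Riese and K. Müller-Dethlefs, *Some properties of a long lifetime strongly-coupled molecular plasma produced by high Rydberg excitation of nitric oxide in a supersonic free jet*, arXiv preprint (April 2009).

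[2] R. Haenel *et al.*, Phys. Rev. A **96**, 023613 (2017).

[3] C. J. Rennick *et al.*, arXiv:0911.0466.

[4] K. A. Twedt and S. L. Rolston, arXiv:1006.0250.

[5] B. N. Breizman and A. V. Arefiev, Plasma Phys. Rep. **29**, 593 (2003).

[6] F. F. Chen, Phys. Fluids **25**, 2385 (1982).

[7] M. A. Lieberman, J. Appl. Phys. **66**, 2926 (1989).

[8] D. Filippetto, P. Musumeci, M. Zolotorev and G. Stupakov, Phys. Rev. ST Accel. Beams **17**, 024201 (2014).

[9] P. Denham *et al.*, arXiv:2511.02035.

[10] B. Perthame, Commun. Partial Differ. Equ. **21**, 659 (1996).

[11] Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000).

[12] J. Glimm, Commun. Pure Appl. Math. **18**, 697 (1965).
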